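\documentclass[hidelinks,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{psmat}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}
\title{Theta characteristics of modular curves and unipotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Oh says that, on the usual modular curves, the odd powers of a theta characteristic other than the Hodge bundle have \emph{noncongruence modular forms} as their nonzero sections. We give a short proof from the definitions. It rests on the fact that, modulo any integer, an element of the level group is a product of three unipotent elements of that group. The proof removes a parity hypothesis from the theorem, and it also determines the congruence theta characteristics at every neat congruence level.
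\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact modular curve of genus $g$, with cuspidal divisor $D$. A \emph{theta characteristic} of $X$ will mean a line bundle whose square is isomorphic to $\Omega^1_X(D)$. The Hodge bundle $\omega$, whose sections are the modular forms of weight one, is an example, and there are $2^{2g}$ in all. Each theta characteristic $\nu$ is the bundle of weight one forms for some finite index subgroup $\Gamma_\nu\le\SL_2(\bZ)$, so one can ask the following.
\[\text{For which $\nu$ is $\Gamma_\nu$ a congruence subgroup?}\]
Oh \cite{Oh} showed that, for the standard level structures, this happens only for $\nu=\omega$. The purpose of this paper is to give an elementary proof.

\subsubsection*{Noncongruence modular forms and unipotent matrices}
\hfill

\begin{thmA}\label{Theorem1}
Let $\Gamma=\Gamma_1(N_1)\cap\Gamma(N_2)$ with $\lcm(N_1,N_2)\ge5$, and let $\nu\not\cong\omega$ be a theta characteristic of $X(\Gamma)$. Then $\Gamma_\nu$ is not a congruence subgroup, and for odd $k\ge1$ every nonzero section of $\nu^{\otimes k}$ is a noncongruence modular form.
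\end{thmA}

We prove this as Theorem \ref{Main}. It is \cite[Theorems 1 and 4.2]{Oh}, without the assumption made there that $\gcd(N_1,N_2)$ is odd.\footnote{Numbered references to \cite{Oh} are to the arXiv version. The other topics of that paper (geometric local systems, period maps and Brill--Noether theory) are not treated here.}

The proof has two steps. First, $\nu\otimes\omega^{-1}$ has order two, so it defines a nontrivial character $\chi:\Gamma\to\{\pm1\}$. This character kills the unipotent elements, because the line bundle is defined across the cusps. Second, modulo any integer $M$, every element of $\Gamma$ is a product of three unipotent elements of $\Gamma$ (Lemma \ref{Three}). So $\chi$ cannot also kill $\Gamma\cap\Gamma(M)$, which is what the theorem asserts.

In \S5 we apply the same lemma to an arbitrary neat congruence subgroup. An example of level $15$ shows that Theorem \ref{Theorem1} does not hold for all of them.

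\subsubsection*{Relation to earlier work}
\hfill

In \cite{Oh}, the group $\Gamma_\nu$ is obtained from Simpson's tame nonabelian Hodge correspondence \cite{Simpson}. If it is a congruence subgroup, its level divides $2N$, where $N=\lcm(N_1,N_2)$, by Wohlfahrt's theorem \cite{Wohlfahrt} in the form given by Kiming--Sch\"utt--Verrill \cite{KSV}. The mod $2$ abelianization of $\Gamma/\Gamma(2N)$ is then computed following Kiming \cite{Kiming}, and is shown in three separate cases to be spanned by unipotent elements. We keep Oh's idea of playing the unipotent elements against a congruence condition, but we need no Hodge theory, no bound on the level, and no cases.

Both of our steps have classical antecedents. The correspondence between theta characteristics and lifts of a Fuchsian group to $\SL_2$ is well known; see \cite[\S2]{Kucharczyk} for a version with cusps. For $\Gamma=\Gamma(N)$, and without the bound on the number of factors, Lemma \ref{Three} is essentially the theorem of Fricke that underlies \cite{Wohlfahrt}. The proof of that theorem as presented in \cite[\S3]{KSV} uses Dirichlet's theorem on primes, three successive reductions and a three-term matrix identity. Ours is one computation with a first column, and it applies to $\Gamma$ directly. It adapts the familiar factorization of $\SL_2$ over a ring of stable rank one; see \cite{Bass} and \cite[\S1]{SSV}, and \cite{SS} for congruence subgroups. Both steps are proved in full below.

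\subsection{Notations}
An element of $\SL_2(\bZ)$ is \emph{unipotent} if its trace is $2$; this includes the identity. We write
\[U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad V(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.\]
A finite index subgroup $\Gamma\le\SL_2(\bZ)$ is \emph{neat} if all its elements with trace in $[-2,2]$ are unipotent. In that case $-1\notin\Gamma$, the action of $\Gamma$ on the upper half plane $\bH$ is free, and the stabilizer in $\Gamma$ of a point of $\bP^1(\bQ)$ consists of unipotent elements. Throughout, $\Gamma$ is neat. Our main case is the following.
\begin{equation}
\Gamma=\Gamma_1(N_1)\cap\Gamma(N_2),\qquad N:=\lcm(N_1,N_2)\ge5.\tag{$*$}
\end{equation}
This group consists of the $\begin{psmat}a&b\\c&d\end{psmat}\in\SL_2(\bZ)$ with $a\equiv d\equiv1$, $c\equiv0\pmod N$ and $N_2\mid b$. It contains $\Gamma(N)$, and it is neat because its traces are $\equiv2\pmod N$.

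Let $X=X(\Gamma)$ be the compactification of $\Gamma\backslash\bH$, let $D$ be its divisor of cusps, and let $\pi:\bH\to X$ be the natural map. We work with holomorphic line bundles on $X$, which by GAGA are the same as algebraic ones. For $\gamma=\begin{psmat}a&b\\c&d\end{psmat}$ we put $(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z)$, and $M_k(\Gamma)$ is the space of modular forms of weight $k$ and level $\Gamma$. A modular form of weight $k$ is \emph{noncongruence} if there is no $M\ge1$ for which it is invariant under $\Gamma(M)$.

\section{The Hodge bundle and its twists}

We recall the analytic description of the Hodge bundle $\omega$ of a neat group; see \cite[\S12.1]{DI}. For $k\ge1$, a section of $\omega^{\otimes k}$ over an open set $W\subset X$ is a holomorphic function $f$ on $\pi^{-1}(W)$ that satisfies $f|_k\gamma=f$ for all $\gamma\in\Gamma$ and is holomorphic at the cusps in $W$. In particular $H^0(X,\omega^{\otimes k})=M_k(\Gamma)$. The map $f\mapsto f\,dz$ is an isomorphism $\omega^{\otimes2}\cong\Omega^1_X(D)$. This is all that we use from the theory of modular forms.

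\begin{defn}
A \emph{sign character} of $\Gamma$ is a homomorphism $\chi:\Gamma\to\{\pm1\}$ that is trivial on every unipotent element. Its \emph{twisted group} is
\[\Gamma^\chi:=\{\chi(\gamma)\gamma:\gamma\in\Gamma\}\le\SL_2(\bZ).\]
\end{defn}

The group $\Gamma^\chi$ has finite index, since it contains $\ker\chi$. It is neat, since no element with trace in $[-2,2]$ has its sign changed. It has the same orbits on $\bH$ and the same cusp stabilizers as $\Gamma$, so $X(\Gamma^\chi)=X$. Let $\omega_\chi$ be the Hodge bundle of $\Gamma^\chi$, viewed on $X$. It is a theta characteristic, and $H^0(X,\omega_\chi^{\otimes k})=M_k(\Gamma^\chi)$. In terms of $\Gamma$, the local sections of $\omega_\chi^{\otimes k}$ obey the rule
\begin{equation}\label{Rule}
f|_k\gamma=\chi(\gamma)^kf\qquad(\gamma\in\Gamma).
\end{equation}

\section{Theta characteristics as sign characters}

\begin{prop}\label{Dictionary}
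Every theta characteristic $\nu$ of $X$ is isomorphic to $\omega_\chi$ for exactly one sign character $\chi$.
\end{prop}

\begin{proof}
Put $L=\nu\otimes\omega^{-1}$ and fix an isomorphism $L^{\otimes2}\cong\cO_X$. The vectors $v\in L$ with $v^{\otimes2}=1$ form an unramified double cover of $X$, possibly disconnected. As $\bH$ is simply connected, $\pi$ has exactly two lifts $\pm s:\bH\to L$ to this cover. Hence
\[s(\gamma z)=\chi(\gamma)s(z)\]
for a homomorphism $\chi:\Gamma\to\{\pm1\}$.

The cover splits over a disc around each cusp. So, on a small horodisc at any point of $\bP^1(\bQ)$, the map $s$ is the pullback of a holomorphic frame of $L$ on such a disc. A unipotent $\gamma\in\Gamma$ preserves the horodiscs at some point of $\bP^1(\bQ)$, and therefore $\chi(\gamma)=1$. Thus $\chi$ is a sign character.

The map $f\mapsto f\otimes s$ is an isomorphism $\omega_\chi\to\omega\otimes L=\nu$. Away from the cusps, this holds because $s$ vanishes nowhere, and $f\otimes s$ is $\Gamma$-invariant exactly when $f|_1\gamma=\chi(\gamma)f$ for all $\gamma$. At a cusp, it holds because $s$ is a frame of $L$ there, while $\omega_\chi$ and $\omega$ are given by the same functions on the horodisc.

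Finally, an isomorphism $\omega_\chi\to\omega_\psi$ is multiplication by a nonzero holomorphic function $h$ on $\bH$, holomorphic at the cusps, with $h(\gamma z)=\chi(\gamma)\psi(\gamma)h(z)$. Then $h^2$ is a holomorphic function on the compact curve $X$. So $h$ is constant, and $\chi=\psi$.
\end{proof}

We denote this character by $\chi_\nu$ and put $\Gamma_\nu:=\Gamma^{\chi_\nu}$. Then $\Gamma_\omega=\Gamma$, and $H^0(X,\nu^{\otimes k})\cong M_k(\Gamma_\nu)$ for all $k\ge1$.

\begin{rmk}
This is the group called $\Gamma_\nu$ in \cite{Oh}. The ``hyperbolic projective lifts'' considered there are obtained by changing signs in $\Gamma$ while keeping the generators of the cusp stabilizers, so they are the groups $\Gamma^\chi$. The lift attached to $\nu$ in \cite[Theorem 3.5]{Oh} is the one whose Hodge bundle, written $\overline{F^1}$ there, is isomorphic to $\nu$. By Proposition \ref{Dictionary}, this lift is $\Gamma^{\chi_\nu}$.
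\end{rmk}

\section{No other theta characteristic is congruence}

We can now prove Theorem \ref{Theorem1}, in the following form.

\begin{thm}\label{Main}
Assume $(*)$. For a theta characteristic $\nu$ of $X$, each of the following conditions implies that $\nu\cong\omega$.
\begin{enumerate}
\item The group $\Gamma_\nu$ contains $\Gamma(M)$ for some $M\ge1$.
\item For some odd $k\ge1$ and some $M\ge1$, a nonzero $f\in M_k(\Gamma_\nu)$ is invariant under $\Gamma(M)$.
\end{enumerate}
\end{thm}

The arithmetic input is one lemma.

\begin{lem}\label{Three}
Assume $(*)$, and let $M\ge1$. Every $\gamma\in\Gamma$ is congruent modulo $M$ to a product of three unipotent elements of $\Gamma$.
\end{lem}

\begin{proof}
Write the first column of $\gamma$ as $(a,Nc)$, so that $a\equiv1\pmod N$ and $\gcd(a,c)=1$. Let $t$ be the product of the primes that divide $M$ but not $c$. Each prime factor of $M$ divides exactly one of $c$ and $ta$, so $e:=c+ta$ is prime to $M$. Choose $x\in\bZ$ with $ex\equiv(a-1)/N\pmod M$, and consider the unipotent matrix
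\[P:=U(x)V(Ne)U(-x)=\begin{pmatrix}1+Nex&-Nex^2\\Ne&1-Nex\end{pmatrix}\in\Gamma(N).\]
Modulo $M$, both $P$ and $V(Nt)\gamma$ have first column $(a,Ne)$. So the element $P^{-1}V(Nt)\gamma$ of $\Gamma$ has first column $(1,0)$ modulo $M$. Having determinant $1$, it is congruent to $U(y)$, where $y$ is its upper right entry. As $N_2\mid y$, we have $U(y)\in\Gamma$, and
\[\gamma\equiv V(-Nt)\cdot P\cdot U(y)\pmod M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\chi=\chi_\nu$ and $\gamma\in\Gamma\cap\Gamma(M)$. Under (1), both $\gamma$ and $\chi(\gamma)\gamma$ lie in $\Gamma_\nu$, which does not contain $-1$. Under (2), the rule \eqref{Rule} gives $f=f|_k\gamma=\chi(\gamma)f$. Either way, $\chi(\gamma)=1$.

Thus $\chi$ kills $\Gamma\cap\Gamma(M)$ as well as the unipotent elements of $\Gamma$. These together generate $\Gamma$ by Lemma \ref{Three}. Hence $\chi=1$ and $\nu\cong\omega$.
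\end{proof}

\section{Congruence theta characteristics at other levels}

A footnote in \cite[\S1.2]{Oh} anticipates an extension to more general torsion-free congruence subgroups. For neat ones, the argument above gives an exact criterion. A congruence subgroup contains $\Gamma(N)$ for some $N\ge5$, and we fix such an $N$.

\begin{prop}\label{General}
Let $\Gamma$ be a neat group containing $\Gamma(N)$, and let $\nu$ be a theta characteristic of $X(\Gamma)$. If $\chi_\nu$ is trivial on $\Gamma(N)$, then $\Gamma_\nu$ contains $\Gamma(N)$. Otherwise, $\Gamma_\nu$ is not a congruence subgroup, and for odd $k\ge1$ every nonzero section of $\nu^{\otimes k}$ is noncongruence.
\end{prop}

\begin{proof}
The first claim holds because $\ker\chi_\nu\le\Gamma_\nu$. For the second, suppose that (1) or (2) of Theorem \ref{Main} holds. As in the proof of that theorem, $\chi_\nu$ kills $\Gamma\cap\Gamma(M)$ and the unipotent elements. Lemma \ref{Three}, applied to $\Gamma(N)$, shows that it kills $\Gamma(N)$.
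\end{proof}

So the theta characteristics for which $\Gamma_\nu$ is a congruence subgroup correspond bijectively to the homomorphisms $\Gamma/\Gamma'\to\{\pm1\}$, where $\Gamma'$ is generated by $\Gamma(N)$ and the unipotent elements of $\Gamma$. There can be more than one.

\begin{exam}[A second congruence theta characteristic]
Let $\Gamma$ be the group of $\begin{psmat}a&b\\c&d\end{psmat}\in\Gamma_0(15)$ with $a\equiv1$ or $4\pmod{15}$. It contains $\Gamma_1(15)$ with index $2$, and the elements of the other coset have trace $\equiv8\pmod{15}$. Hence $\Gamma$ is neat, and its unipotent elements all lie in $\Gamma_1(15)$. The quadratic character $\chi$ with kernel $\Gamma_1(15)$ is therefore a sign character. By Proposition \ref{Dictionary} we have $\omega_\chi\not\cong\omega$, yet $\Gamma^\chi$ contains $\Gamma_1(15)$. The unramified double cover $X_1(15)\to X(\Gamma)$ that appears here is part of the classical Shimura covering of $X_0(15)$; see \cite{LO}.
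\end{exam}

\begin{thebibliography}{KSV11}

\bibitem[Bas64]{Bass}
H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[DI95]{DI}
F. Diamond and J. Im, \emph{Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, Amer. Math. Soc., 1995, 39--133.

\bibitem[Kim14]{Kiming}
I. Kiming, \emph{Lifts of projective congruence groups, II}, Proc. Amer. Math. Soc. \textbf{142} (2014); arXiv:1112.6250.

\bibitem[KSV11]{KSV}
I. Kiming, M. Sch\"utt and H. A. Verrill, \emph{Lifts of projective congruence groups}, J. London Math. Soc. (2) \textbf{83} (2011), 96--120; arXiv:0905.4798.

\bibitem[Kuc15]{Kucharczyk}
R. A. Kucharczyk, \emph{Modular embeddings and automorphic Higgs bundles}, arXiv:1509.00893.

\bibitem[LO91]{LO}
S. Ling and J. Oesterl\'e, \emph{The Shimura subgroup of $J_0(N)$}, Ast\'erisque \textbf{196--197} (1991), 171--203.

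\bibitem[Oh25]{Oh}
G. Oh, \emph{Theta characteristics and noncongruence modular forms}, Pure Appl. Math. Q. \textbf{21} (2025), no. 6, 2187--2228; arXiv:2407.18429.

\bibitem[Sim90]{Simpson}
C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[SS15]{SS}
S. Sinchuk and A. Smolensky, \emph{Decompositions of congruence subgroups of Chevalley groups}, arXiv:1511.02906.

\bibitem[SSV11]{SSV}
A. Smolensky, B. Sury and N. Vavilov, \emph{Gauss decomposition for Chevalley groups, revisited}, arXiv:1109.5254.

\bibitem[Woh64]{Wohlfahrt}
K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

\end{thebibliography}
\end{document}
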